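\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\F{\mathbb F}
\def\AA{\mathcal A}\def\EE{\mathcal E}\def\HH{\mathcal H}
\def\KK{\mathcal K}\def\OO{\mathcal O}
\def\sL{\mathsf L}\def\sR{\mathsf R}\def\sT{\mathsf T}
\def\cH{\underline H}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\rk}{rk}

\title[Helices and quasi-phantoms on the Beauville surface]{The classification of helices of line bundles and their quasi-phantoms on the Beauville surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

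\begin{abstract}
We determine all exceptional collections of four line bundles on the Beauville surface $S$. The list of six collections given by Galkin and Shinder is incomplete: every numerical type occurs, and we count the collections of each type. We then classify the orthogonal quasi-phantom categories up to equivalence and compute their groups of Fourier--Mukai autoequivalences. For this we prove that on any fake quadric such a category determines the helix, and that its Fourier--Mukai equivalences come from isomorphisms of surfaces, twists and shifts.

\medskip

Keywords: Beauville surface, helix, quasi-phantom category, autoequivalence
\end{abstract}

\maketitle

\section{Introduction}

A nonzero admissible subcategory of the derived category of a smooth projective variety is a \emph{quasi-phantom} if its Hochschild homology vanishes and its Grothendieck group is finite. The first examples were orthogonals to exceptional collections of line bundles on surfaces of general type: the classical Godeaux surface \cite{BBS}, the Burniat surfaces \cite{AO} and the Beauville surface \cite{GS}. Many further collections have been constructed, for instance in \cite{Cou}, \cite{LS}. Ma, Xiong and Yang \cite{MXY} recently used Hochschild cohomology to distinguish infinitely many phantoms on one rational surface.

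This paper is about classification. The Beauville surface $S$ is a free quotient of a product of two Fermat quintics by $(\Z/5)^2$. The main theorem of Galkin and Shinder \cite[Theorem 3.5]{GS} asserts that, up to twist, $S$ carries exactly six exceptional collections of four line bundles, lying in two helices. Kuznetsov \cite{Kuz} asked whether the two resulting quasi-phantoms are equivalent.

The proof in \cite{GS} relies on the value $H_1(S,\Z)=(\Z/5)^2$ from \cite{BaC}, which was later corrected to $(\Z/5)^3$ \cite{Sha}, \cite{BCF}. It therefore covers only a subgroup of index five in $\Pic(S)$. We show that the remaining line bundles change the answer. Let $\KK(1,0)$, $\KK(0,1)$ be the square roots of the canonical bundles of the two factors, and let $\eta$ be a torsion line bundle outside that subgroup. Then
\begin{equation}\label{example}
\OO,\quad \KK(-1,0)\otimes\eta,\quad \KK(c-1,-1)\otimes\eta^2,\quad \KK(c-2,-1)\otimes\eta^3
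\end{equation}
is exceptional for every $c\in\Z$. The new bundles are built from invariant bundles on the two curves with opposite obstructions to linearization, a device used by Lee and Shabalin \cite{LS} on other surfaces.

Our first main result, Theorem \ref{collections}, lists and counts all exceptional collections of four line bundles on $S$. The six collections of \cite{GS} are exactly those invariant under $\Aut(S)$ up to twist.

Our second main result, Theorem \ref{phantoms}, classifies the orthogonals. Two of them are equivalent if and only if the helices differ by an automorphism of $S$, a twist and possibly a transposition of orthogonal neighbours. We count the equivalence classes of each numerical type. The group of Fourier--Mukai autoequivalences is $\Gamma\times\Z^2$, where $\Gamma$ has order $75$ for the two categories of \cite{GS} and order $1$ or $3$ for all the others. In particular the answer to Kuznetsov's question is negative.

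The second result rests on a reconstruction theorem for helices and functors (Theorem \ref{rigidity}), which applies to every exceptional collection of four line bundles on every fake quadric. Its model is the theorem of Bondal and Orlov \cite{BO}. In place of objects fixed by the Serre functor we use the behaviour of its high powers. Projections of line bundles play a role like the one they have for Enriques surfaces in \cite{LNSZ}. Projections of points to a phantom were studied in \cite{Mat}.

We do not classify exceptional collections of arbitrary complexes. Proposition \ref{complexes} shows that some of them cannot be mutated into line bundles.

\section{Line bundles and automorphisms of the Beauville surface}

\subsection{Notation}

We work over $\C$ and use the model of \cite{GS}. Let $C$, $C'$ be copies of the genus $6$ curve $X^5+Y^5+Z^5=0$, and let $\zeta$ be a primitive fifth root of unity. The generators $e_1,e_2$ of $G=(\Z/5)^2$ act on $C$ by the diagonal matrices $(\zeta,1,1)$, $(1,\zeta,1)$, and on $C'$ by $(\zeta^2,\zeta^4,1)$, $(\zeta,\zeta^3,1)$. The surface $S=(C\times C')/G$ has $p_g=q=0$ and $K^2=8$.

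We need the following facts from \cite[Section 2]{GS}, none of which depends on $H_1(S,\Z)$. The group of linearized line bundles on either curve is $\widehat G\oplus\Z\cdot\OO(1)$. So the canonical bundles have unique linearized square roots $\KK_C$, $\KK_{C'}$, of degree $5$. The bundle $\KK_C^i\boxtimes\KK_{C'}^j$ descends to a bundle $\KK(i,j)$ on $S$. Every line bundle on $S$ is uniquely of the form $\KK(i,j)\otimes t$ with $t$ in the torsion subgroup $\Tors\subset\Pic(S)$. We have
\[
\omega_S=\KK(2,2),\qquad \chi(\KK(i,j)\otimes t)=(i-1)(j-1).
\]

We write $\Tors$ and its subgroup $\widehat G$ additively, and denote by $[i,j]$ the character $e_1\mapsto\zeta^i$, $e_2\mapsto\zeta^j$. Identify $\widehat G$ with $\F_{25}=\F_5(\epsilon)$, where $\epsilon^2+\epsilon+1=0$, by $[4,3]\mapsto1$ and $[3,4]\mapsto\epsilon$. The element $\lambda=3+\epsilon$ satisfies $\lambda^2=3$ and has order $8$. Hence $\F_{25}^*$ is the disjoint union of the cosets
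\[
o_k=\lambda^k\{1,\epsilon,\epsilon^2\},\quad k\in\Z/8,\qquad -o_k=o_{k+4}.
\]
The characters of $H^0(C,\KK_C)$ and $H^0(C',\KK_{C'})$ form the sets
\[
o_0=\{[4,3],[3,4],[3,3]\},\qquad o_1=\{[0,3],[2,0],[3,2]\}.
\]

\subsection{The weight of a line bundle}

Let $L$ be a line bundle on $C$ or $C'$ whose isomorphism class is $G$-invariant. The commutator of lifts of $e_1$ and $e_2$ to $L$ is a scalar $\zeta^{w(L)}$. The \emph{weight} $w(L)\in\Z/5$ is additive in $L$. It vanishes exactly when $L$ is linearizable, because an abelian extension of $G$ by $\C^*$ splits. Likewise $L\boxtimes L'$ is linearizable exactly when $w(L)+w(L')=0$.

Torsion line bundles on $C\times C'$ lie in $\Pic^0(C)\times\Pic^0(C')$. So $\KK(i,j)\otimes t$ pulls back to $L\boxtimes L'$, where $L$ and $L'$ are uniquely determined, hence invariant, and have degrees $5i$ and $5j$. We define its weight to be $w(L)$. This depends only on $t$.

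\begin{proposition}\label{torsion}
There is a split exact sequence
\[
0\to\widehat G\to\Tors\xrightarrow{\ w\ }\Z/5\to0.
\]
In particular $\Tors\cong(\Z/5)^3$, in agreement with \cite{Sha}, \cite{BCF}.
\end{proposition}

\begin{proof}
Linearizable bundles of degree zero on $C$ and $C'$ are trivial, so the kernel of $w$ is $\widehat G$.

Let $H\to G$ be the Heisenberg group of order $125$ and exponent $5$. The cover $C\to C/G$ is given by a surjection of the $(5,5,5)$ triangle group onto $G$. Lifting two generators gives a surjection onto $H$. The resulting curve is an \'etale cyclic cover of $C$ of degree $5$, since its inertia groups inject into $G$. The direct image of its structure sheaf is a sum of five $H$-linearized line bundles, one for each character of the centre. Their fifth powers are equivariantly trivial, and their weights run through $\Z/5$.

The same holds for $C'$. The exterior product of such bundles of weights $1$ and $-1$ descends to a bundle on $S$ of weight $1$ and order $5$.
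\end{proof}

\subsection{Automorphisms}

Automorphisms of Beauville surfaces with abelian group are studied in \cite{GJT}. We need their action on the Picard group.

\begin{lemma}\label{aut}
The group $\Aut(S)$ has order $75$ and fixes every $\KK(i,j)$. For a suitable splitting $\Tors=\F_{25}\oplus\Z/5$ it acts as the group of all maps
\[
(z,w)\mapsto(uz+wb,\,w),\qquad u^3=1,\quad b\in\F_{25}.
\]
\end{lemma}

\begin{proof}
Automorphisms of $S$ lift to the normalizer of $G$ in $\Aut(C\times C')$, and $\Aut(C)=G\rtimes S_3$ (see \cite{Cat}, \cite{GJT}). An element of the normalizer acts on $\widehat G$. It preserves $o_0$ and $o_1$ if it preserves the factors, and exchanges them otherwise.

The linear maps preserving $o_0$ are $z\mapsto uz$ and $z\mapsto uz^5$ with $u^3=1$. The latter send $o_1$ to $o_5$. The linear maps sending $o_0$ to $o_1$ are $\lambda$ times these, and they send $o_1$ to $o_2$ or $o_6$. So the factors are preserved and only the maps $z\mapsto uz$ can occur. They do occur, through cyclic permutations of the coordinates on both curves. The automorphisms acting trivially on $\widehat G$ form $(G\times G)/G$. This gives the order.

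The bundles $\KK(2,0)$ and $\KK(0,2)$ are fixed, hence so are their unique square roots. The element $(g,1)$ twists a linearization of $L\boxtimes L'$ by the character given by commutators with a lift of $g$ to $L$. In weight $1$ this identifies $G$ with $\widehat G$. Finally, an element of order $3$ acts trivially on $\Tors/\widehat G$, and its fixed subgroup in $\Tors$ gives the splitting.
\end{proof}

\section{Exceptional collections of line bundles}

\subsection{Helices and numerical types}

An exceptional collection $E_0,\dots,E_{n-1}$ extends to a \emph{helix} of period $n$ by the rule $E_{a+n}=E_a\otimes\omega^{-1}$. Any $n$ consecutive members form an exceptional collection, called a \emph{spire}.

Write a sequence of four line bundles on $S$, up to a common twist, as
\begin{equation}\label{seq}
E_a=\KK(v_a)\otimes t_a,\qquad v_a\in\Z^2,\quad t_a\in\Tors,\quad v_0=0,\quad t_0=0.
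\end{equation}
By \cite[Lemmas 3.1, 3.2]{GS}, we have $\chi(E_b,E_a)=0$ for all $a<b$ if and only if, after extending the sequence periodically and passing to another spire, $(v_1,v_2,v_3)$ is one of
\[
\begin{aligned}
(I_c)&\quad (-1,0),\ (c-1,-1),\ (c-2,-1),&& c\ge0,\\
(II_c)&\quad (0,-1),\ (-1,c-1),\ (-1,c-2),&& c\ge1.
\end{aligned}
\]
For $c\ge1$ exactly one spire in a period has this form, and for $c=0$ two do. It is therefore enough to classify collections of these types.

\subsection{Acyclic line bundles and the classification}

Let $A(i,j)\subset\widehat G$ be the set of characters which do not occur in $H^*(C\times C',\KK_C^i\boxtimes\KK_{C'}^j)$. These sets are computed in \cite[Lemma 3.3]{GS}. Serre duality gives $A(2-i,2-j)=-A(i,j)$. Up to this symmetry, the nonempty ones are
\begin{equation}\label{sets}
\begin{gathered}
A(1,1)=\{0\}\cup o_0\cup o_4,\qquad A(1,0)=\{0\}\cup o_5\cup o_7,\\
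A(0,1)=\{0\}\cup o_0,\qquad A(1,-1)=o_1,\qquad A(1,-2)=A(-1,1)=\{0\}.
\end{gathered}
\end{equation}

\begin{lemma}\label{acyclic}
If $w(t)=0$, the bundle $\KK(i,j)\otimes t$ is acyclic if and only if $-t\in A(i,j)$. If $w(t)\ne0$, it is acyclic if and only if $i=1$ or $j=1$.
\end{lemma}

\begin{proof}
The first claim follows from the definition. In the second, the condition is necessary for $\chi=0$. Suppose that $i=1$, and let $L\boxtimes L'$ be the pull-back. The lifts of $e_1$ and $e_2$ act on $H^0(C,L)$ with commutator a primitive fifth root of unity. Taking determinants shows that $5$ divides $h^0(L)$. But $\deg L=5=g(C)-1$, so $h^0(L)=h^1(L)\le3$ by Clifford's theorem. Thus $L$ is acyclic, and so is $L\boxtimes L'$. The case $j=1$ is symmetric.
\end{proof}

\begin{theorem}\label{collections}
A sequence \eqref{seq} of type $I_c$ or $II_c$ is exceptional if and only if
\begin{equation}\label{criterion}
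t_b-t_a\in A(v_a-v_b)\quad\text{for all $a<b$ with }w(t_a)=w(t_b).
\end{equation}
The spires of the helices of these collections are, up to twist, all the exceptional collections of four line bundles on $S$. The number $N$ of collections of each type, up to twist, is
\[
\begin{array}{c|ccccc}
\text{type}&I_0&I_1&I_2&I_3&I_c,\ c\ge4\\ \hline
N&659201&608801&530200&492400&484900\\[6pt]
\text{type}&II_1&II_2&II_3&II_4&II_c,\ c\ge5\\ \hline
N&625000&543200&474200&444100&436600
\end{array}
\]
\end{theorem}

For \eqref{example} the four weights are distinct, so condition \eqref{criterion} is empty.

\begin{proof}
The criterion is Lemma \ref{acyclic} applied to the bundles $E_a\otimes E_b^{-1}$. It remains to count.

For $I\subset\{0,1,2,3\}$ let $n_I$ be the number of families $(t_a)_{a\in I}$ in $\widehat G$ satisfying \eqref{criterion}, up to a common translation. Partition the four indices according to the weight. For the first members of the blocks not containing $0$ there are successively $100$, $75$ and $50$ choices. Hence
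\begin{equation}\label{count}
\begin{aligned}
N={}&375000+7500\sum_{a<b}n_{ab}+n_{0123}\\
&+100\Bigl(n_{01}n_{23}+n_{02}n_{13}+n_{03}n_{12}+\sum_{|I|=3}n_I\Bigr).
\end{aligned}
\end{equation}
We have $n_{ab}=|A(v_a-v_b)|$. The proof of \cite[Theorem 3.5]{GS} computes $n_{0123}$: the only solution is $t_a=0$, in types $I_0$ and $I_1$.

For $|I|=3$, Serre duality shows that $n_I$ counts the solutions of $x+y+z=0$ in $A(p)\times A(q)\times A(r)$. Here $p,q$ are the two successive differences of the $v_a$, $a\in I$, and $p+q+r=(2,2)$. By \eqref{sets}, only four unordered triples give three nonempty sets. Direct addition shows that $1+o_1$, $1+o_5$ and $1+o_7$ consist of one element from each of
\[
o_1,o_3,o_6;\qquad o_5,o_6,o_7;\qquad o_0,o_2,o_5
\]
respectively. This gives the following numbers of solutions.
\begin{itemize}
\item For $(1,0),(0,1),(1,1)$ there are seven: four with $x=0$ and three with $x\in o_7$.
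\item For $(1,0),(-1,1),(2,1)$ there is only the zero solution.
\item For $(0,1),(1,-1),(1,2)$ and for $(0,1),(1,-2),(1,3)$ there are none.
\end{itemize}
We obtain the table below, whose last column will be used in Section 5. Substitution in \eqref{count} finishes the proof.
\begin{equation}\label{data}
\begin{array}{c|ccccc|c}
&n_{01}=n_{23}&n_{02}=n_{13}&n_{12}&n_{03}&\sum_{|I|=3}n_I&m\\ \hline
I_0&7&7&4&4&28&125\\
I_1&7&4&1&7&16&125\\
I_2&7&1&0&4&2&100\\
I_3&7&0&0&1&0&64\\
I_c,\ c\ge4&7&0&0&0&0&52\\
II_1&4&7&3&7&14&100\\
II_2&4&3&1&7&0&80\\
II_3&4&1&0&3&0&80\\
II_4&4&0&0&1&0&64\\
II_c,\ c\ge5&4&0&0&0&0&52
\end{array}
\end{equation}
\end{proof}

\section{Recovering a helix from its orthogonal}

\subsection{Tame helices}

Let $X$ be a smooth projective surface with ample canonical bundle $\omega$, and put $D=D^b(X)$. Let $\HH=(E_a)$ be a helix of vector bundles of period $n\ge1$. For $b>a$ define bundles $U_{a,b}$ by $U_{a,a+1}=E_a$ and the universal extensions
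\[
0\to\Ext^1(U_{a,b},E_b)^*\otimes E_b\to U_{a,b+1}\to U_{a,b}\to0.
\]
We call $\HH$ \emph{tame} if
\begin{itemize}
\item[(T1)] $\Hom(E_a,E_b)=0$ for all $a<b$;
\item[(T2)] for each $a$ we have $\Ext^1(U_{a,b},E_b)=0$ for $b\gg0$.
\end{itemize}
Condition (T1) is essentially the Hom-freeness of \cite{Kuz}.

The right orthogonals to the spires of $\HH$ are equivalent by mutation \cite[Proposition 3.9]{GS}, and we denote this category by $\AA$. If $\Ext^*(E_a,E_{a+1})=0$, we may exchange $E_{a+kn}$ and $E_{a+kn+1}$ for all $k$. Such a \emph{transposition} does not change $\AA$. An equivalence $\AA\to\AA'$ is \emph{Fourier--Mukai} if its composite with the projection $D^b(X)\to\AA$ and the inclusion $\AA'\to D^b(X')$ is isomorphic to an integral functor.

\begin{theorem}\label{rigidity}
Let $\HH$, $\HH'$ be tame helices on $X$, $X'$, and let $\Phi:\AA\to\AA'$ be a $\C$-linear exact equivalence. After finitely many transpositions and a translation of the indices of $\HH$, there are an isomorphism $f:X\to X'$ and a line bundle $\Lambda$ on $X'$ such that
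\[
E'_a\cong f_*E_a\otimes\Lambda\quad\text{for all }a.
\]
If $\Phi$ is Fourier--Mukai, they can be chosen so that $\Phi$ is isomorphic to a shift of the restriction of $f_*(-)\otimes\Lambda$.
\end{theorem}

We first check the hypothesis. A \emph{fake quadric} is a minimal surface of general type with $p_g=0$ and $K^2=8$. It contains no smooth rational curve, so $K$ is ample (\cite[Proposition 2.1.1]{Miy}; see also \cite{CCCK}).

\begin{proposition}\label{tame}
On a fake quadric every helix of line bundles of period $4$ is tame.
\end{proposition}

\begin{proof}
As in \cite{HP}, consider the numerical classes $B_a=c_1(E_{a-1})-c_1(E_a)$. Riemann--Roch gives $B_aB_{a+1}=1$ and $B_aB_{a+2}=0$. The Picard number is two, so $B_1=B_3$ if $B_2,B_4$ are independent, and $B_2=B_4$ otherwise. Renumber so that $B_1=B_3$.

In the basis $B_1$, $K/2-B_1$ we have $(x,y)\cdot(u,v)=xv+yu$ and $K=(2,2)$. Moreover $B_2=(-c,1)$ and $B_4=(c,1)$ with $2c\in\Z$, and we may assume $c\ge0$. The classes $B_1,B_4$ generate the numerical lattice.

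An irreducible curve of class $(x,y)$ has $x+y>0$ and arithmetic genus $(x+1)(y+1)\ge1$. Hence $y\ge0$ and $x\ge-\frac12$, and $x<0$ forces $y\ge1$. So $(1,0)$ is nef, and $(u,v)$ is nef and big whenever $0<v\le2u$. For $a<b$ the class $D_{ab}=c_1(E_a)-c_1(E_b)$ equals $(1,0)$ or has positive second coordinate. Thus $-D_{ab}$ is not effective, which is (T1).

Suppose $c>0$. Divide the indices into two groups, with residues $0,1$ and $2,3$ modulo $4$. Within a group, $D_{ab}$ is $(1,0)$ or $(2k+e,2k)$ with $k\ge1$, $|e|\le1$. From the second group to the first it is $(c+2k+e,1+2k)$ with $k,e\ge0$. By Kawamata--Viehweg vanishing, $\Ext^1(E_a,E_b)=0$ unless $D_{ab}=(1,0)$ or we pass from the first group to the second. So increasing chains of indices linked by nonzero $\Ext^1$ have at most three steps. By Serre vanishing, such chains reach only finitely many indices from a given one. This implies (T2).

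Suppose $c=0$. Then $\Ext^1(E_a,E_b)=0$ for $b\ge a+2$, so it suffices to prove $\Ext^1(U,E_{a+2})=0$ for $U=U_{a,a+2}$. Twist so that $E_{a+1}=\OO$. With respect to $K/2$, the bundles $E_a$ and $E_{a+2}$ have degrees $1$ and $-1$. Universality gives $\Hom(U,\OO)=0$. A stable torsion-free quotient of $U$ of degree $\le0$ receives no map from $E_a$. It therefore has a section, and so equals $\OO$, which is impossible. Hence subsheaves of $U$ of smaller rank have degree $\le0$.

Any extension $0\to E_{a+2}\to V\to U\to0$ has degree $0$, $ch_2=0$ and $c_1^2=-2$. By Bogomolov's inequality \cite[Theorem 3.4.1]{HL}, $V$ has a saturated, hence locally free, subsheaf $V'$ of degree $\ge1$. Comparing degrees, $V'\cap E_{a+2}=0$ and $V'$ has the rank and degree of $U$. So $V'\to U$ is an isomorphism and the extension splits.
\end{proof}

\subsection{Mutations along a helix}

In this subsection we assume only (T1). We write $\cH^i$ for cohomology sheaves. The mutation functors \cite{Bon} are given by the triangles
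\[
\Hom^*(E_a,M)\otimes E_a\to M\to\sL_aM,\qquad
\sR_aM\to M\to\Hom^*(M,E_a)^*\otimes E_a.
\]
For $a\le b$ put $\sR_{a,b}=\sR_{b-1}\cdots\sR_a$ and $\sL_{a,b}=\sL_a\cdots\sL_{b-1}$. By Serre duality
\[
\AA_a:=\langle E_a,\dots,E_{a+n-1}\rangle^\perp={}^\perp\langle E_{a-n},\dots,E_{a-1}\rangle,
\]
and $\sR_a:\AA_a\to\AA_{a+1}$ is an equivalence with inverse $\sL_a$. For $F\in\AA$ let $F_a\in\AA_a$ be the corresponding complex. There are triangles
\[
W_a(F)\otimes E_a\to F_{a+1}\to F_a,\qquad
W_a(F)=\Hom^*(E_a,F_{a+1})=\Hom^*(F_a,E_a)^*[-1].
\]

Let $\pi_a:D\to\AA$ be the projection which kills $E_a,\dots,E_{a+n-1}$. Then
\begin{gather}
(\pi_aM)_b=\sR_{a,b}M\quad(b\ge a+n),\qquad(\pi_aM)_b=\sL_{b,a+n}M\quad(b\le a),\label{proj}\\
\Hom(\pi_aM,F)=\Hom(M,F_a),\qquad\Hom(F,\pi_aM)=\Hom(F_{a+n},M).\label{adj}
\end{gather}
Define $\sT$ by $(\sT F)_a=F_{a+n}\otimes\omega$. Then $\sT[2]$ is the Serre functor of $\AA$, so $\sT$ commutes with equivalences. We have $\sT^{-1}\pi_aM=\pi_{a+n}(M\otimes\omega^{-1})$.

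The proof will follow the objects
\[
P_{a,x}=\pi_a\OO_x\quad(x\in X),\qquad Z_a=\pi_{a+1}E_a\cong\pi_aE_{a+n}[-1].
\]
The two expressions for $Z_a$ agree because both corepresent $W_a$, by \eqref{adj} and Serre duality. Since $\pi_a=\pi_{a+1}\sR_a$, there are functorial triangles
\begin{equation}\label{step}
\pi_aM\to\pi_{a+1}M\to\Hom^*(M,E_a)^*\otimes Z_a.
\end{equation}

Derived duality exchanges left and right mutations. It gives an anti-equivalence of $\AA$ with the category of the helix $(E_{-a}^\vee)$, which sends $Z_a$ to the object $Z_{-a-n}[1]$ of that helix. So each statement below has a dual.

\begin{lemma}\label{mutation}
Let $M\in D$, and put $W_c=\Hom^*(\sR_{a,c}M,E_c)^*[-1]$.

1. The fibre $Y$ of $\sR_{a,b}M\to M$ is an iterated extension of the $W_c\otimes E_c$, $a\le c<b$. The sheaf $\cH^i(Y)$ has a filtration with quotients $W_c^i\otimes E_c$.

2. If $\Hom^{<s}(M,E_c)=0$ for all $c\ge a$, then $\Hom^{<s}(\sR_{a,b}M,E_c)=0$ for all $c\ge b\ge a$. In particular the $W_c$ lie in degrees $\le1-s$.
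\end{lemma}

\begin{proof}
Use induction on $b$. In 1, the connecting maps go from sheaves filtered by the $E_c$, $c<b$, to sums of copies of $E_b$. They vanish by (T1). In 2, the terms added to $M$ are $E_d[j]$ with $d<b$ and $j\ge s-1$, and $\Hom^{\le j}(E_d[j],E_c)=0$ by (T1).
\end{proof}

\begin{lemma}\label{Z}
1. For $b>c+n$ we have $(Z_c)_b\in D^{\le0}$ and $\cH^0((Z_c)_b)=U_{c,b}$. For $b\le c$, the complex $(Z_c)_b$ is an iterated extension of objects $E_d[-j]$ with $d\ge b$, $j\ge1$.

2. We have $\Hom^1(Z_d,Z_c)=0$ for all $c,d$, and $\Hom^{\le0}(Z_d,Z_c)=0$ for $d<c$.

3. We have $\End(Z_c)=\C$. If $n\ge2$ and $i\le0$, then
\[
\Hom^i(Z_{c+1},Z_c)=\Ext^{1-i}(E_c,E_{c+1})^*.
\]

4. Condition (T2) holds if and only if $\Hom(Z_d,Z_c)=0$ for $d-c\gg0$. In particular the dual of a tame helix is tame.
\end{lemma}

\begin{proof}
By Lemma \ref{mutation} with $s=1$, the complex $\sR_{c+1,b}E_c$ lies in $D^{\le0}$, and its $\cH^{-1}$ has no maps to $E_b$. By induction its $\cH^0$ is $U_{c,b}$, and
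\begin{equation}\label{universal}
\Hom^1(\sR_{c+1,b}E_c,E_b)=\Ext^1(U_{c,b},E_b).
\end{equation}
This, the dual argument and \eqref{proj} prove 1. Since $\Hom^*(Z_d,Z_c)=W_d(Z_c)$, we also get 4.

For $a\ll0\ll b$ the fibre of $(Z_c)_b\to(Z_c)_a$ has $\cH^1=0$ by 1. So $W_d^1(Z_c)=0$ by Lemma \ref{mutation}. For $d<c$ the space $W_d(Z_c)=\Hom^*(E_d,(Z_c)_{d+1})$ lies in degrees $\ge2$, by 1 and (T1). This proves 2.

Since $\Hom^*(E_{c+n},E_c)=\C[-2]$, formula \eqref{proj} gives the first of the triangles
\begin{gather*}
E_c\to(Z_c)_{c+1}\to\sL_{c+1,c+n}E_{c+n}[-1],\\
\sR_{c+1}E_c\to(Z_c)_{c+2}\to\sL_{c+2,c+n}E_{c+n}[-1].
\end{gather*}
For $n\ge2$ the second follows by applying $\sR_{c+1}$. Now apply $\Hom^*(E_c,-)$ to the first and $\Hom^*(E_{c+1},-)$ to the second. The right-hand terms contribute only in degrees $\ge2$, and 3 follows.
\end{proof}

Call a coherent sheaf $M$ \emph{$a$-positive} if $\Ext^{\le1}(M,E_c)=0$ for all $c\ge a$. Skyscrapers and sufficiently high powers of an ample line bundle are $a$-positive. For such $M$ and $b\ge a+n$, Lemma \ref{mutation} gives $(\pi_aM)_b\in D^{\le0}$ with $\cH^0=M$. Thus for any coherent sheaf $M'$ and any $b\ge a$,
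\begin{equation}\label{positive}
\Hom^{<0}(\pi_aM,\pi_bM')=0,\qquad\Hom(\pi_aM,\pi_bM')=\Hom(M,M').
\end{equation}
Also $\Hom^{<0}(Z_a,\pi_{a+1}M)=0$ by Lemma \ref{Z}(1). So \eqref{step} gives, naturally in $M$,
\begin{equation}\label{sections}
\Hom(Z_a[1],\pi_aM)=\Ext^2(M,E_a)^*=\Hom(E_a,M\otimes\omega).
\end{equation}

\subsection{High powers of the Serre functor}

From now on the helices are tame.

\begin{lemma}\label{stable}
For every nonzero $F\in\AA$ there are an integer $\nu=\nu(F)$ and a nonzero coherent sheaf $\tau(F)$ such that, for $b\gg0$,
\[
F_b\in D^{\le\nu},\qquad\cH^\nu(F_b)=\tau(F),\qquad\Hom^{\le1-\nu}(F_b,E_c)=0\ \text{ for all }c\ge b.
\]
Moreover $\rk\cH^{\nu-1}(F_b)\to\infty$ as $b\to\infty$.
\end{lemma}

\begin{proof}
Let $Y_{a,b}$ be the fibre of $F_b\to F_a$. The space $W_c=W_c(F)$ is nonzero for arbitrarily large $c$. Otherwise $F_b$ would be eventually constant and orthogonal to all $E_c$ with $c\gg0$, hence zero because $\omega$ is ample.

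By Lemma \ref{mutation}, the $F_b$ with $b\ge0$ are uniformly bounded above. Suppose that each $\cH^i(F_b)$ vanished for $b\gg0$. Then $\cH^{i+1}(Y_{0,b})=\cH^i(F_0)$ for $b\gg0$. This bounds $\sum_{c\ge0}\dim W_c$, a contradiction. So there is a least $\nu$ with $F_b\in D^{\le\nu}$ for $b\gg0$. We may assume $\nu=0$.

For large $a$ we have $Y_{a,b}\in D^{\le1}$, and $\cH^1(Y_{a,b})$ is a quotient of $\cH^0(F_a)$. Comparing ranks and increasing $a$, we may assume $W_c^{>0}=0$ for $c\ge a$. By Serre vanishing, choose $a'\ge a$ with $\Hom^{\le1}(F_a,E_c)=0$ for $c\ge a'$.

Consider the objects $M$ such that $\Hom^{\le1}(\sR_{a',b}M,E_b)=0$ for $b\gg0$. This class is closed under extensions. By Lemma \ref{mutation} it contains $F_a$, and all $E_c[j]$ with $c<a'$, $j\ge1$. By (T2) and \eqref{universal} it contains $\sR_{c+1,a'}E_c$ for $c<a'$. It therefore contains $E_c$, which is an iterated extension of that object and of objects $E_d[j]$ with $d<a'$, $j\ge1$. Hence it contains $F_{a'}$. This means that $W_b^{\ge0}=0$ for $b\gg0$, so $\cH^0(F_b)$ stabilizes.

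Increase $a$ so that $W_c^{\ge0}=0$ for $c\ge a$, and choose $a'$ again. For $c\ge b\ge a'$, (T1) gives $\Hom^{\le1}(Y_{a,b},E_c)=0$. Hence $\Hom^{\le1}(F_b,E_c)=0$, and $\Hom^2(F_a,E_b)$ injects into $\Hom^2(F_b,E_b)=(W_b^{-1})^*$. For $b\gg0$ the former space is dual to $H^0(\tau(F)\otimes\omega\otimes E_b^\vee)\ne0$. The last claim now follows from Lemma \ref{mutation}(1).
\end{proof}

Dually, for $b\ll0$ the complex $F_b^\vee$ has a stable top cohomology sheaf $\tau^\vee(F)$, in a degree $\nu^\vee(F)$, and $\Hom^{\le1-\nu^\vee(F)}(E_c,F_b)=0$ for $c<b$. For $P_{a,x}$ we have $\nu=0$, $\nu^\vee=2$ and $\tau=\tau^\vee=\OO_x$.

For nonzero $F,J\in\AA$ put $e(F,J)=0$ if the supports of $\tau(F)$ and $\tau^\vee(J)$ meet, and $e(F,J)=1$ otherwise.

\begin{lemma}\label{asymptotic}
For $k\gg0$, the least $i$ with $\Hom^i(F,\sT^{-k}J)\ne0$ is
\[
2-\nu(F)-\nu^\vee(J)+e(F,J).
\]
If $e(F,J)=1$, the dimension in this degree tends to infinity with $k$.
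\end{lemma}

\begin{proof}
Assume $\nu(F)=\nu^\vee(J)=0$. Fix $a\gg0$ and $d\ll0$, and let $b=d+kn\ge a$. The complex $M=(\sT^{-k}J)_b=J_d\otimes\omega^{-k}$ satisfies $\Hom^{\le1}(E_c,M)=0$ for $c<b$. The fibre of $F_b\to F_a$ is built from objects $E_c[j]$ with $c<b$, $j\ge1$. So
\[
\Hom^i(F_a,M)\to\Hom^i(F_b,M)=\Hom^i(F,\sT^{-k}J)
\]
is bijective for $i\le2$ and injective for $i=3$. For $k\gg0$ its source is dual to
\[
H^0\bigl(X,\cH^{2-i}(F_a\otimes J_d^\vee)\otimes\omega^{k+1}\bigr).
\]
The cohomology sheaf here vanishes for $i<2$ and equals $\tau(F)\otimes\tau^\vee(J)$ for $i=2$.

Suppose the supports are disjoint. Near the support of $\tau^\vee(J)$, the sheaf for $i=3$ is $\cH^{-1}(F_a)\otimes\tau^\vee(J)$. By global generation, $\dim\Hom^3(F,\sT^{-k}J)\ge\rk\cH^{-1}(F_a)$ for $k\gg0$. This rank is arbitrarily large by Lemma \ref{stable}.
\end{proof}

\subsection{Proof of Theorem \ref{rigidity}}

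Primes refer to the helix $\HH'$.

\medskip
\emph{Step 1. After a shift, $\Phi$ preserves $\nu$.} Put $\delta(F)=\nu(\Phi F)-\nu(F)$, and define $\delta^\vee$ similarly. Lemma \ref{asymptotic} gives
\[
\delta(F)+\delta^\vee(J)=e(\Phi F,\Phi J)-e(F,J).
\]
Write $P_x=P_{0,x}$. By \eqref{positive}, the lowest nonzero group $\Hom^i(P_x,\sT^{-k}P_x)$ is one-dimensional for all $k\ge0$. Hence $e(\Phi P_x,\Phi P_x)=0$, and $\delta^\vee(P_x)=-\delta(P_x)$. For $x\ne y$ we have $e(P_x,P_y)=1$, so $\delta(P_x)\le\delta(P_y)$. Thus $\delta(P_x)$ is constant, and we shift $\Phi$ to make it zero.

Taking $J=P_x$ with $x$ in the support of $\tau(F)$ gives $\delta(F)\ge0$. Similarly $\delta^\vee\ge0$. Taking $J$ with $e(\Phi F,\Phi J)=0$ now gives $\delta(F)=0$.

\medskip
\emph{Step 2. There is a bijection $f:X(\C)\to X'(\C)$ with}
\[
\tau(\Phi P_{a,x})=\OO_{f(x)},\qquad\tau(\Phi^{-1}P'_{a,f(x)})=\OO_x\qquad\text{for all }a.
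\]
Call a morphism between objects with $\nu=0$ \emph{essential} if it is surjective on $\tau$. This means that its cone is zero or has $\nu<0$, so $\Phi$ and $\Phi^{-1}$ preserve essential morphisms.

Choose $y$ in the support of $\tau(\Phi P_{0,x})$. By \eqref{adj} there are essential maps $\Phi P_{0,x}\to P'_{b,y}$ for $b\gg0$. So $\tau(\Phi^{-1}P'_{b,y})$ is a nonzero quotient of $\OO_x$, and thus equals $\OO_x$. Applying $\sT$ extends this to all $b$. The same argument for $\Phi^{-1}$ gives $\tau(\Phi P_{a,x})=\OO_y$. We put $f(x)=y$, which is a bijection by symmetry.

In the next two steps we identify $\AA$ with $\AA'$ by $\Phi$, fix $x$, and write $P_a=P_{a,x}$ and $P'_a=P'_{a,f(x)}$. For each $a$ and all $b\gg0$ there are essential maps $P_a\to P'_b$ and $P'_a\to P_b$. Applying $\sT$, we see that each member of either sequence also receives essential maps from members of the other with arbitrarily negative index.

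\medskip
\emph{Step 3. Each $Z'_c$ is isomorphic to some $Z_d$.} By \eqref{step} and Lemma \ref{Z}(2), the fibre of $P_a\to P_b$ is a direct sum of objects $Z_d[1]$ with $a\le d<b$. The same holds with primes.

By \eqref{sections} there is a nonzero map $u:Z'_c[1]\to P'_c$. It lifts to $P'_{c'}$ for every $c'\le c$, because the obstructions lie in groups $\Hom^1(Z'_c,Z'_d)=0$. Choose essential maps $P'_{c'}\to P_a\to P'_c$ with $c'\le c$. By \eqref{positive}, their composite is a nonzero multiple of the canonical map. So $u$ factors through $P_a$.

Since $\nu(Z'_c)=0$, we have $\Hom(Z'_c[1],P_b)=0$ for $b\gg0$. Hence $u$ factors through $Y[1]$, where $Y$ is a sum of objects $Z_d$. For the same reason the map $Y[1]\to P'_c$ factors through $Y'[1]$, where $Y'$ is a sum of objects $Z'_d$ with $d\ge c$. The composite $Z'_c\to Y\to Y'$ is nonzero. By Lemma \ref{Z}(2) it has a nonzero component in a copy of $Z'_c$. So some composite $Z'_c\to Z_d\to Z'_c$ is nonzero. Both objects have endomorphism ring $\C$, so they are isomorphic.

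\medskip
\emph{Step 4. We may assume $Z_a\cong Z'_a$ and $P_a\cong P'_a$ for all $a$.} The $Z_a$ are pairwise non-isomorphic by Lemma \ref{Z}(2). By Step 3 and symmetry, $Z_a\cong Z'_{\sigma(a)}$ for a bijection $\sigma$ of $\Z$. Applying $\sT$ gives $\sigma(a+n)=\sigma(a)+n'$, so $n=n'$.

Suppose $\sigma(a)>\sigma(a+1)$. Then $n\ge2$ and $\Hom^{\le0}(Z_{a+1},Z_a)=0$. Hence $\Ext^*(E_a,E_{a+1})=0$ by Lemma \ref{Z}(3) and (T1). In this case $Z_a=\pi_{a+2}E_a$ and $Z_{a+1}=\pi_{a+2}E_{a+1}$, so the transposition exchanges these two objects and their $\sT$-translates and keeps the other $Z_c$. The new helix is tame by Lemma \ref{Z}(4). The number of inversions of $\sigma$ modulo the period is finite and has dropped by one. After finitely many transpositions and a translation, $\sigma$ is the identity.

Apply Steps 1 and 2 to the new helix. For $b>a$, Lemma \ref{Z}(1) gives
\[
\Hom(P_a,Z_{b-1}[2])=\Hom^2(\OO_x,(Z_{b-1})_a)=0.
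\]
So an essential map $P_a\to P'_b$ lifts to $P'_{b-1}$. By induction we get an essential map $P_a\to P'_a$, and by symmetry one in the other direction. Both composites are nonzero scalars by \eqref{positive}.

\medskip
\emph{Step 5. The surface and the helix.} Fix $a$, and fix isomorphisms $\Phi P_{a,x}\cong P'_{a,f(x)}$. For an $a$-positive line bundle $M$,
\[
\Hom^i((\Phi\pi_aM)_{a+n},\OO_{f(x)})\cong\Hom^i(\pi_aM,P_{a,x}).
\]
This is zero for $i<0$ and equals $\Hom(M,\OO_x)$ for $i=0$. So $(\Phi\pi_aM)_{a+n}$ lies in $D^{\le0}$, and its $\cH^0$ is a line bundle $g(M)$. We obtain isomorphisms of fibres $g(M)|_{f(x)}\cong M|_x$, natural in $M$.

Let $M_k=\OO_X(k)$, with $\OO_X(1)$ very ample and $k\gg0$. Let $s_i$ be a basis of $\Hom(M_k,M_{k+1})$. The $g(s_i)$ have no common zero, and their ratios at $f(x)$ are those of the $s_i$ at $x$. So $f^{-1}$ is a bijective morphism of smooth varieties, hence an isomorphism. Identify $X'$ with $X$.

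The fibres of all the bundles $g(M_k)\otimes M_k^{-1}$ are identified with $\C$. The resulting fibrewise isomorphisms between these bundles are algebraic, since they are locally of the form $g(s)/s$. Thus $g\cong-\otimes\Lambda_a$ on the full subcategory of the $M_k$, $k\gg0$, for a line bundle $\Lambda_a$.

For $M=M_k$, truncation and \eqref{adj} give natural maps
\[
\varphi_M:\Phi\pi_aM\to\pi'_a(M\otimes\Lambda_a)
\]
which induce isomorphisms on $\Hom(-,P'_{a,x})$ for all $x$. The same construction for $\Phi^{-1}$ gives a map $\Phi^{-1}\pi'_a(M\otimes\Lambda_a)\to\pi_aM'$, with $M'$ a line bundle. By \eqref{positive}, the composite $\pi_aM\to\pi_aM'$ comes from a map $M\to M'$. This map is nonzero on every fibre, so it is invertible. Hence $\varphi_M$ is a split monomorphism. Its target has endomorphism ring $\C$, so $\varphi_M$ is an isomorphism.

Now \eqref{sections} gives an isomorphism of graded modules
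\[
\bigoplus_{k\gg0}\Hom(E_a,M_k\otimes\omega)\cong\bigoplus_{k\gg0}\Hom(E'_a,M_k\otimes\Lambda_a\otimes\omega).
\]
By Serre's theorem $E'_a\cong E_a\otimes\Lambda_a$. In particular $K\cdot\Lambda_a$ is periodic in $a$. By \eqref{positive}, the nonzero map $\pi_aM_k\to\pi_{a+1}M_k$ yields a nonzero map $\Lambda_a\to\Lambda_{a+1}$. So all the $\Lambda_a$ are isomorphic, which proves the first claim.

\medskip
\emph{Step 6. The functor.} Let $\Phi$ be Fourier--Mukai. By Step 5 we may assume that $\HH'=\HH$, and that $\Phi$ fixes the objects $P_{0,x}$ and $\pi_0M_k$, $k\gg0$, up to isomorphism. Let $\mathcal P$ be the kernel of $M\mapsto(\Phi\pi_0M)_n$. Its derived restriction to each $\{x\}\times X$ lies in $D^{\le0}$ and has $\cH^0=\OO_x$. So $\mathcal P\in D^{\le0}$, and $\cH^0(\mathcal P)$ is a flat family of the skyscrapers $\OO_x$. It is therefore a line bundle $\Lambda'$ on the diagonal. By relative Serre vanishing,
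\[
\Lambda'\otimes M_k=\cH^0((\Phi\pi_0M_k)_n)\cong M_k\qquad(k\gg0),
\]
so $\Lambda'$ is trivial.

The truncation $\mathcal P\to\OO_\Delta$ and \eqref{adj} give a morphism of exact functors $\Phi\pi_0\to\pi_0$. On $M_k$, $k\gg0$, it is nonzero, hence invertible by \eqref{positive}. These bundles generate $D$ as a thick subcategory \cite[Theorem 4]{Orl}, so $\Phi\pi_0\cong\pi_0$. Restricting to $\AA_0$ gives $\Phi\cong\mathrm{id}$. \qed

\section{Quasi-phantoms on the Beauville surface}

Let $\AA$ be the orthogonal to one of the collections of Theorem \ref{collections}. By \cite[Lemma 2.7]{GS} we have $K_0(S)\cong\Z^2\oplus\Pic(S)$. Additivity and Proposition \ref{torsion} then give $K_0(\AA)\cong(\Z/5)^3$ and $HH_*(\AA)=0$, so $\AA$ is a quasi-phantom.

\begin{theorem}\label{phantoms}
1. Two exceptional collections of four line bundles on $S$ have equivalent orthogonals if and only if their helices differ by an element of $\Aut(S)\ltimes\Pic(S)$, a translation of indices and at most one transposition.

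2. The numbers of equivalence classes are as follows, and no class is counted twice.
\[
\begin{array}{c|ccccc}
\text{type}&I_0&I_1\text{ or }II_1&I_2&I_3&I_c,\ c\ge4\\ \hline
\text{classes}&4439&8529&7136&6608&6500\\[6pt]
\text{type}&&II_2&II_3&II_4&II_c,\ c\ge5\\ \hline
\text{classes}&&7296&6376&5964&5856
\end{array}
\]

3. The group of Fourier--Mukai autoequivalences of the orthogonal to \eqref{seq} is $\Gamma\times\Z^2$, where $\Gamma\subset\Aut(S)$ is the stabilizer of $(t_1,t_2,t_3)$. The order of $\Gamma$ is $75$, $3$ or $1$ according as the $t_a$ generate a group of order $1$, $5$ or more.
\end{theorem}

\begin{proof}
Proposition \ref{tame} allows us to apply Theorem \ref{rigidity}. By Riemann--Roch, neighbours can be orthogonal only if they differ numerically by $\pm(1,-1)$. By Lemma \ref{acyclic} and \eqref{sets}, orthogonality occurs exactly for $E_1,E_2$ in types $I_1$ and $II_1$ with $w(t_1)\ne w(t_2)$. The transposition exchanges these two types. This proves 1.

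The group $\Aut(S)$ preserves types, and we count its orbits using Lemma \ref{aut}. Each of the $24$ elements of order $5$ fixes $n_{0123}$ collections. Each of the $50$ elements of order $3$ is conjugate to a map $(z,w)\mapsto(uz,w)$. It therefore fixes $m$ collections, where $m$ is the number of tuples $(w_0=0,w_1,w_2,w_3)$ in $\Z/5$ such that $w_a\ne w_b$ whenever $0\notin A(v_a-v_b)$. The values of $m$ follow from \eqref{sets} and are listed in \eqref{data}. By Burnside's lemma there are
\[
(N+24\,n_{0123}+50\,m)/75
\]
orbits. This gives the entries with $c\ge2$.

Types $I_1$ and $II_1$ have $8201$ and $8400$ orbits. In either type the collections with $w(t_1)\ne w(t_2)$ are counted by omitting from \eqref{count} the terms in which $1$ and $2$ share a block. There are $600400$ of them, with $m=100$, so they form $8072$ orbits. The number of classes is $8201+8400-8072=8529$.

Type $I_0$ has $8873$ orbits. Translation of indices by $2$ acts on them as an involution. Put $s_a=t_a-t_{a-1}$, with indices modulo $4$. An orbit is fixed if and only if some $g\in\Aut(S)$ satisfies $gs_a=s_{a+2}$ for all $a$. As $g$ has odd order, this means $s_a=s_{a+2}$, that is, $(t_a)=(0,s,0,s)$. By \eqref{criterion}, either $s=0$ or $w(s)\ne0$, and all these values occur. They form five orbits, so there are $(8873+5)/2=4439$ classes. This proves 2.

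A transposition changes the type. So by Theorem \ref{rigidity} every Fourier--Mukai autoequivalence is induced by a shift and an element of $\Aut(S)\ltimes\Pic(S)$ preserving the helix up to translation of indices. Suppose such a pair induces the identity. Its action on the $Z_a$ shows that the shift and the translation are trivial. Its action on the $P_{0,x}$ shows that the automorphism is trivial, and then so is the twist.

The elements with trivial translation form $\Gamma$. The translations which occur are generated by the twist by $\omega_S$, except for the collections $(0,s,0,s)$ of type $I_0$, where they are generated by the twist by $\KK(1,1)$. Both twists are central, so the group is $\Gamma\times\Z^2$.

If all the weights $w(t_a)$ vanish, then all $t_a=0$ and $\Gamma=\Aut(S)$. These are the two helices of \cite{GS}. Otherwise $\Gamma$ has no element of order $5$. The fixed subgroups of the elements of order $3$ are exactly the subgroups of $\Tors$ of order $5$ not contained in $\widehat G$. This proves 3.
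\end{proof}

\begin{proposition}\label{complexes}
There are exceptional collections of length $4$ in $D^b(S)$ which cannot be mutated into collections of shifted line bundles.
\end{proposition}

\begin{proof}
Put $\rho(M)=\sum_i\rk\cH^i(M)$. For a subcategory $\EE$ generated by an exceptional collection, let $\rho(\EE)$ be the maximum of $\rho(\sL_\EE\OO_x)$ over $x\in S$, where $\sL_\EE$ is the projection to $\EE^\perp$. This number is finite and invariant under $\Aut(S)\ltimes\Pic(S)$.

Take a collection $E_0,\dots,E_3$ of line bundles with orthogonal $\AA$. Let $\sT[2]$ be the Serre functor of $\langle E_1,E_2,E_3\rangle^\perp$. The helix of this triple satisfies (T1). By Lemma \ref{mutation}(1) and the first paragraph of the proof of Lemma \ref{stable}, $\rho(\sT^kE_0)\to\infty$ as $k\to\infty$.

The collection $\sT^kE_0,E_1,E_2,E_3$ is exceptional. Let $\EE_k$ be the subcategory it generates, and put $M_x=\sL_1\sL_2\sL_3\OO_x$. By \eqref{adj}, $\Hom^*(\sT^kE_0,M_x)\ne0$ for some $x$. So
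\[
\rho(\EE_k)\ge\rho(\sT^kE_0)-\max_x\rho(M_x)\longrightarrow\infty.
\]
On the other hand, $\EE_k^\perp=\sT^k\AA$ is equivalent to $\AA$. By Theorem \ref{phantoms}(1), the subcategories with this property that are generated by exceptional collections of line bundles form finitely many orbits under $\Aut(S)\ltimes\Pic(S)$. For large $k$, the subcategory $\EE_k$ is therefore not among them.
\end{proof}

\end{document}
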